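\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness of the self-similar singularities]{Completeness of the self-similar singularities\\ of a parabolic fully nonlinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every radial solution of the two-phase heat equation which vanishes at the origin to finite order is asymptotic to one of the self-similar solutions of Caffarelli and Stefanelli. For nearly equal diffusivities, we also classify the self-similar solutions of low degree with no symmetry assumption.
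\end{abstract}

\maketitle

\section{Introduction}

If $F$ is convex and uniformly elliptic, bounded solutions of $u_t=F(D^2u)$ have H\"older continuous derivatives $u_t$ and $D^2u$ \cite{Krylov,Wang}. {\sc Caffarelli \& Stefanelli} \cite{CS} showed that $u_t$ need not be Lipschitz continuous. Their counterexample concerns the case $\lambda=2$ of
\begin{equation}\label{eq}
u_t=\max\{\Delta u,\Delta u/\lambda\},\qquad \lambda>1,
\end{equation}
an equation from stochastic control and elasto-plastic filtration \cite{PQR,EL,KPV}. The purpose of this note is to determine to what extent their examples describe all singularities.

With $\beta(r):=r^+-\lambda r^-$, the function $w=u_t$ solves
\begin{equation}\label{eq2}
\beta(w)_t=\Delta w .
\end{equation}
By a solution of \eqref{eq2} we mean a locally bounded weak solution. Such solutions are H\"older continuous. A solution on $\R^N\times(-\infty,0]$ is $\alpha$-homogeneous if $w(\rho x,\rho^2t)=\rho^\alpha w(x,t)$ for all $\rho>0$.

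The main theorem of \cite{CS} lists the solutions that are both \emph{radial} and \emph{homogeneous} of positive degree. Up to positive factors, they form two sequences $W_k^\pm$, $k\ge1$, where $W_k^\pm(0,-1)=\pm1$ and the radial profile changes sign $k$ times. Their degrees $\alpha_k^\pm$ increase to infinity, and $\alpha_1^-<2<\alpha_1^+$. The two sequences exist for every $\lambda>1$, see Section \ref{selfsim}.

Our main result removes the homogeneity assumption. We write $Q_\rho:=B_\rho\times(-\rho^2,0]$.

\begin{theorem}\label{main}
Let $N\ge1$ and $\lambda>1$, and let $w$ be a bounded radial solution of \eqref{eq2} in $Q_1$ with $w(0,0)=0$. Then exactly one of the following holds.
\begin{enumerate}
\item[i)] There are a unique $k\ge1$, a unique sign, and a unique $c>0$ such that
$$\sup_{Q_\rho}|w-cW_k^\pm|=o\big(\rho^{\alpha_k^\pm}\big)\quad\text{as }\rho\to0 .$$
\item[ii)] One has $\sup_{Q_\rho}|w|=o(\rho^\alpha)$ for every $\alpha$, and $w(\cdot,0)\equiv0$ in a ball $B_\kappa$ with $\kappa=\kappa(N,\lambda)>0$.
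\end{enumerate}
\end{theorem}

Thus the $\alpha_k^\pm$ are the only finite vanishing orders of radial solutions, logarithmic corrections never occur, and the blow-up is unique. Nothing is assumed on the free boundary or on the number of sign changes. The proof covers every convex, positively homogeneous, rotation invariant $F$, Pucci's maximal operator included (Theorem \ref{mainF}). For the equation of \cite{CS}, we obtain that their counterexample is the only radial one at the origin.

\begin{corollary}\label{cor}
Let $\lambda=2$ and let $w$ be a bounded radial solution of \eqref{eq2} in $Q_1$. Then either $|w(x,t)-w(0,0)|\le C(|x|^2+|t|)$, or Theorem \ref{main}.i holds with $W_1^-$.
\end{corollary}

Our second result removes the assumption of radial symmetry instead, provided that the two diffusivities are close.

\begin{theorem}\label{main2}
For all $N\ge1$ and $\bar\alpha\in(2,3)$ there is $\lambda_0>1$ with the following property. If $1<\lambda\le\lambda_0$ and $0<\alpha\le\bar\alpha$, then every $\alpha$-homogeneous solution $w\not\equiv0$ of \eqref{eq2} is, after a rotation, one of the following:
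\begin{enumerate}
\item[i)] a linear function of $x$;
\item[ii)] a harmonic quadratic form in $x$;
\item[iii)] $c\,W_1^\pm(x_1,\dots,x_d,t)$, where $c>0$, $1\le d\le N$, and $W_1^\pm$ is the radial solution in dimension $d$.
\end{enumerate}
\end{theorem}

For $\lambda=1$, every quadratic form $x\cdot Ax$ gives the solution $x\cdot Ax+2t\tr A$. Theorem \ref{main2} says that, among those with $\tr A\ne0$, only spheres and round cylinders survive for $\lambda>1$. This parallels {\sc Huisken}'s classification of mean convex shrinkers \cite{Huisken}. We expect that, for $\alpha<2$, the same list is complete for every $\lambda>1$. We have not been able to prove this. The constant $\lambda_0$ comes from a compactness argument, so that Theorem \ref{main2}, unlike Theorem \ref{main}, is not known to cover $\lambda=2$.

Section \ref{selfsim} collects what we need on radial profiles. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{main2} in Section \ref{gauss}.

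Equation \eqref{eq2} has been studied by {\sc Kriventsov \& Soria-Carro} \cite{KS}, who prove that flat free boundaries are smooth, construct solutions which are not Lipschitz in space when the contrast is large, and point out the lack of monotonicity formulas. Convergence to self-similar solutions for \emph{large} times is proved in \cite{AT,KPV}. The results closest to Theorem \ref{main} concern the porous medium equation \cite{AA1} and the Stefan problem \cite{KW}. We return to them in Subsection \ref{related}.

\section{Self-similar solutions}\label{selfsim}

In this section and the next we consider
\begin{equation}\label{eqF}
u_t=F(D^2u),
\end{equation}
where $F$ is convex, uniformly elliptic, positively $1$-homogeneous, and invariant under orthogonal conjugation. Constants $C$ depend only on $N$ and on the ellipticity. We set
$$\|u\|_\rho:=\sup_{Q_\rho}|u|,\qquad u^\rho(x,t):=u(\rho x,\rho^2t).$$
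If $u$ is a solution, so is $cu^\rho$ for $c,\rho>0$. By \cite{Krylov,Wang}, for some $\delta\in(0,1)$ and in the parabolic H\"older norm,
\begin{equation}\label{EK}
\|u\|_{C^{2,\delta}(Q_{1/2})}\le C\|u\|_1 .
\end{equation}
Hence locally bounded families of solutions are relatively compact, and locally uniform convergence of solutions carries over to $u_t$, $\nabla u$, and $D^2u$.

We call $v$ a \emph{difference} if it is the difference of two radial solutions of \eqref{eqF}, one of which may be zero. A difference is a classical solution of a linear equation $v_t=\tr(A(x,t)D^2v)$ with measurable, uniformly elliptic coefficients. It therefore obeys the weak and the strong maximum principle. Nonnegative subsolutions $\tilde v$ of such an equation satisfy the local maximum principle \cite[Ch.~VII]{Lieberman}
\begin{equation}\label{LMP}
\sup_{Q_1}\tilde v\le C\int_{Q_2}\tilde v .
\end{equation}

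Given a radial solution $w$ of \eqref{eq2}, we put
\begin{equation}\label{primitive}
u(x,t):=u_0(x)-\int_t^0w(x,\tau)\,d\tau,
\end{equation}
where $u_0$ is the radial solution of $\Delta u_0=\beta(w(\cdot,0))$ with $u_0(0)=0$. Then $u_t=w$ and $\Delta u=\beta(w)$. Since $w$ is H\"older continuous, $u$ is a classical radial solution of \eqref{eq}, which is of the form \eqref{eqF}.

\subsection{Shooting from $0$}
Let $\gamma\ge2$. The function $U(x,t)=(-t)^{\gamma/2}G(x/\sqrt{-t})$ solves \eqref{eqF} for $t<0$ iff
$$F(D^2G)=\tfrac12(y\cdot\nabla G-\gamma G).$$
In a small ball $B_r$ this equation has a comparison principle. The Dirichlet problem with datum $\pm1$ is uniquely solvable there, with barriers $\pm1$ and $\pm(2-|y|^2/r^2)$. Its solution is radial and $C^2$, and every radial solution is a nonnegative multiple of one of these two. For $s=|y|>0$ the equation is an ordinary differential equation with Lipschitz nonlinearity.

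Consequently there is exactly one global radial solution $G$ with $G(0)=\pm1$. We call it a \emph{profile} and denote the corresponding $U$ by $U^\pm[\gamma]$. Its zeros are simple, and it depends continuously on $\gamma$ in $C^1_{\rm loc}$. By ellipticity,
\begin{equation}\label{ode}
G''+\frac{m(s)}{s}G'=\frac{b(s)}2\,(sG'-\gamma G),\qquad 0\le m\le C,\quad C^{-1}\le b\le C .
\end{equation}
We say that $G$ is \emph{admissible} if $s^{-\gamma}G(s)$ is bounded for large $s$, that is, if $U$ is locally bounded up to $t=0$.

\begin{lemma}\label{profile}
There is $K\ge1$, independent of $\gamma$, such that the following hold with $S:=K\sqrt\gamma$.
\begin{enumerate}
\item[i)] $e^{-C\gamma}\le|G|+|G'|\le e^{C\gamma}$ on $[0,S]$.
\item[ii)] $G$ has at least one zero, and at most one in $[S,\infty)$. Moreover, $s^{-\gamma}|G|$ is increasing for large $s$.
\item[iii)] If $G$ is admissible, then $|G(S)|\ge e^{-C\gamma}$, and $s^{-\gamma}|G|$ increases on $[S,\infty)$, by a factor at most $e^{\gamma/2}$.
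\end{enumerate}
\end{lemma}

\begin{proof}
Away from the zeros of $G$, the function $p:=sG'/G$ satisfies
\begin{equation}\label{ric}
sp'=-p\,(p+m-1)+\frac b2s^2(p-\gamma).
\end{equation}
Let $\bar p:=\gamma+\gamma S^2/s^2$. If $K$ is large, then $sp'\ge\gamma^2$ whenever $s\ge S$ and $\bar p\le p\le2\gamma$. So, once $p\ge\bar p$ at a point of $[S,\infty)$, this inequality persists, $G$ has no further zero, and eventually $p\ge2\gamma$. In particular this happens after a zero of $G$ in $[S,\infty)$, since $p$ restarts from $+\infty$ there.

Suppose next that $p\le\gamma$ at some point. Since $p'<0$ while $1<p\le\gamma$, the quantity $\gamma-p$ is afterwards bounded below by a positive constant as long as $G\ne0$. For large $s$ we would then have $sp'\le-p^2/2-1$, so that $p$ reaches $-\infty$. Hence $G$ has a later zero. This applies at $s=0$, where $p=0$.

Therefore either $p\ge2\gamma$ eventually and $G$ is not admissible, or $\gamma<p<\bar p$ on all of $[S,\infty)$. In the second case
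$$0<\big(\log(s^{-\gamma}|G|)\big)'<\gamma S^2s^{-3},$$
and the right-hand side has integral $\gamma/2$ over $[S,\infty)$. This gives ii) and the last claim of iii).

As for i), the inequality $|G'|'\le C(s|G'|+\gamma|G|)$ gives $1/2\le|G|\le2$ and $|G'|\le C\sqrt\gamma$ on $[0,c/\sqrt\gamma]$, for a small $c$. On $[c/\sqrt\gamma,S]$, the energy $E=\gamma G^2+G'^2$ satisfies $|E'|\le C\sqrt\gamma\,E$, and i) follows. Finally, in the admissible case $|G'(S)|\le2\gamma|G(S)|/S$, so that i) gives the lower bound on $|G(S)|$.
\end{proof}

\subsection{Zeros}
We regard radial functions as functions of $(r,t)$ and call $\{r=0\}$ the \emph{axis}. A function has at least $n$ sign changes along a path if it takes nonzero values of alternating sign at $n+1$ successive points. The next lemma is the classical Sturm argument, see \cite{Matano}.

\begin{lemma}\label{sturm}
Let $v$ be a difference on $[0,R]\times[t_1,t_2]$. Consider the two boundary paths from $(0,t_1)$ to $(R,t_2)$: the path $\Sigma$ through $(R,t_1)$ and the path $\Sigma'$ through $(0,t_2)$. Then $v$ has no more sign changes along $\Sigma'$ than along $\Sigma$. Successive points of $\Sigma'$ at which $v$ has alternating signs lie in pairwise distinct components of $\{v\ne0\}$.
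\end{lemma}

\begin{proof}
By the maximum principle every component of $\{v\ne0\}$ meets $\Sigma$. Join each of the given points to $\Sigma$ by an arc in its component. Arcs of opposite signs are disjoint. By the Jordan curve theorem, the endpoints occur along $\Sigma$ in the same order as the points along $\Sigma'$. For the same reason, two of the points cannot be joined across the arc issuing from a point of the opposite sign between them.
\end{proof}

Fix $R>0$. We say that a difference $v$ has \emph{type $n$ at scale $\rho$} if $v(0,-\rho^2)\neq0$, the function $v(\cdot,-\rho^2)$ has exactly $n$ sign changes in $[0,R\rho]$, and $v(R\rho,t)\ne0$ for $-\rho^2\le t<0$. Lemma \ref{sturm} on $[0,R\rho]\times[-\rho^2,-\rho'^2]$ gives the following.

\begin{lemma}\label{type}
If $v$ has type $n$ at scale $\rho$ and type $n'$ at scale $\rho'<\rho$, then $n'\le n$. If $n'=n$, then $v(0,\cdot)$ does not change sign on $[-\rho^2,-\rho'^2]$.
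\end{lemma}

Types will be recognized as follows. Let $U=U^\pm[\gamma]$ have a profile with $n$ zeros, and choose $R$ so that $s^{-\gamma}|G|$ is positive and increasing on $[R,\infty)$. Then $|U(R,t)|\ge|G(R)|>0$ for $-1\le t<0$. As the zeros of $G$ are simple, there is $\eta>0$ such that
\begin{equation}\label{close}
|v^\rho/a-U|+|\nabla(v^\rho/a-U)|\le\eta\quad\text{on }\overline{B_R}\times[-1,0),\ \text{ for some }a\ne0,
\end{equation}
implies that $v$ has type $n$ at scale $\rho$, with $v(0,-\rho^2)$ of the sign of $aG(0)$.

\subsection{The admissible profiles}
For \eqref{eq} with $\lambda=2$, the next lemma is essentially the theorem of \cite{CS}. We need it for general $F$.

\begin{lemma}\label{list}
For each $n\ge1$ and each sign there is exactly one degree $\gamma_n^\pm\ge2$ for which the profile with $G(0)=\pm1$ is admissible and has $n$ zeros. Moreover $\gamma_1^\pm=2$, $\gamma_n^\pm\to\infty$, and $\max\{\gamma_n^+,\gamma_n^-\}\le\min\{\gamma_{n+1}^+,\gamma_{n+1}^-\}$.
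\end{lemma}

\begin{proof}
Fix the sign and let $n(\gamma)$ be the number of zeros. For $\gamma=2$ the profile is a parabola, so it is admissible and $n(2)=1$. For large $\gamma$, the function $\xi=G'/G$ satisfies $\xi'\le-\xi^2/2-\gamma/C$ on $[1,2]$. Hence $n(\gamma)\to\infty$.

Near a non-admissible degree $n(\cdot)$ is constant, because the condition $p>\bar p$ at a point beyond $S$ is open. Near an admissible degree $\gamma_0$, it takes only the values $n(\gamma_0)$ and $n(\gamma_0)+1$, by Lemma \ref{profile}.ii. Therefore $\sup\{\gamma:n(\gamma)\le n\}$ is an admissible degree with $n$ zeros, and it tends to infinity with $n$.

Let now $U,U'$ be admissible, with degrees $\gamma>\gamma'$ and with $n,n'$ zeros. By \eqref{close}, $U-U'$ has type $n$ at large scales and type $n'$ at small scales. So $n'\le n$. If $U$ and $U'$ have the same sign on the axis, then $U-U'$ changes sign there, and $n'<n$. This proves uniqueness and the ordering.
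\end{proof}

We write $U_n^\pm:=U^\pm[\gamma_n^\pm]$. The profile of $\partial_tU_n^\pm$ is $(p-\gamma)G/2$, and by \eqref{ric} the function $p$ can cross the level $\gamma$ only downwards. It does so exactly once between consecutive zeros of $G$, and nowhere else. In the case of \eqref{eq}, this remark and \eqref{primitive} identify the radial homogeneous solutions of \eqref{eq2} as the positive multiples of
\begin{equation}\label{WU}
W_k^\pm=\frac{2}{\gamma_{k+1}^\mp}\,\partial_tU_{k+1}^\mp,\qquad \alpha_k^\pm=\gamma_{k+1}^\mp-2,\qquad k\ge1 .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the following more general statement.

\begin{theorem}\label{mainF}
Let $u$ be a bounded radial solution of \eqref{eqF} in $Q_1$ with $u(0,0)=0$, and let $\gamma:=\liminf_{\rho\to0}\log\|u\|_\rho/\log\rho\in[2,\infty]$.
\begin{enumerate}
\item[i)] If $\gamma<\infty$, then $\gamma=\gamma_n^\pm$ for some $n$ and some sign, and there is $A>0$ such that $\rho^{-\gamma}u^\rho\to AU_n^\pm$ locally uniformly in $\R^N\times(-\infty,0]$ as $\rho\to0$.
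\item[ii)] If $\gamma=\infty$, then $u(\cdot,0)\equiv0$ in $B_\kappa$, where $\kappa>0$ depends only on $N$ and on the ellipticity.
\end{enumerate}
\end{theorem}

The bound $\gamma\ge2$ follows from \eqref{EK}, since $\nabla u(0,0)=0$. To deduce Theorem \ref{main}, apply Theorem \ref{mainF} to the function \eqref{primitive}, and use \eqref{EK}, \eqref{WU}, and $\beta(w)=\Delta u$. The case $n=1$ is excluded by $u_t(0,0)=0$.

For Corollary \ref{cor}, note that if $w(0,0)\ne0$, then $w$ is smooth and radial near the origin. Otherwise Theorem \ref{main} applies, and all degrees other than $\alpha_1^-$ are at least $\alpha_1^+>2$, by Lemma \ref{list} and \cite[Thm.~1.1]{CS}.

\subsection{Entire solutions}
We call a function \emph{entire} if it is defined on $\R^N\times(-\infty,0]$.

\begin{lemma}\label{axis}
Let $v$ be an entire difference with $\|v\|_R\le MR^\gamma$ for $R\ge1$. Then $v(0,\cdot)$ changes sign finitely many times. If $v(0,\cdot)\equiv0$, then $v\equiv0$.
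\end{lemma}

\begin{proof}
We use a growth argument in the manner of {\sc Landis} \cite{Landis}. Fix $t_0<0$ and let $D_1,\dots,D_n$ be distinct components of $\{v\ne0,\ t\le t_0\}$ in the $(r,t)$ variables. Each $|v|1_{D_i}$ is a subsolution of the linear equation satisfied by $v$. Let $M_i(R)$ be its supremum over $Q_R+(0,t_0)$, which is positive for large $R$.

By \eqref{LMP}, $M_i(R)\le C\theta_iM_i(2R)$, where $\theta_i$ is the volume fraction of $D_i$ in $Q_{2R}+(0,t_0)$. Since $\sum\theta_i\le1$, the inequality of arithmetic and geometric means gives
$$\prod_iM_i(2R)\ge(n/C)^n\prod_iM_i(R).$$
Iterating and comparing with the growth of $v$, we find $n\le C2^\gamma$. By the last statement of Lemma \ref{sturm}, the same bound holds for the number of sign changes on the axis and on each time slice.

Suppose that $v\not\equiv0$. Among the times $t<0$ with $v(\cdot,t)\not\equiv0$, choose $t_0$ with the largest number $n$ of sign changes. Take $0<r_0<\dots<r_n$ at which $v(\cdot,t_0)$ has alternating signs, say with $v(r_0,t_0)>0$. These signs persist for $t$ near $t_0$. By the maximality of $n$, we have $v\ge0$ in $B_{r_0}$ at such times. The strong maximum principle yields $v(0,t_0)>0$.
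\end{proof}

\begin{lemma}\label{ends}
Let $\gamma\ge2$ and let $v\not\equiv0$ be an entire radial solution with $\|v\|_R\le R^\gamma$ for all $R>0$. Then $\gamma=\gamma_n^\pm$ for some $n$ and some sign, and $R_i^{-\gamma}v^{R_i}$ converges locally uniformly to a positive multiple of $U_n^\pm$ along some sequence $R_i$.
\end{lemma}

\begin{proof}
We claim that $\liminf R^{-\gamma}\|v\|_R>0$ either as $R\to0$ or as $R\to\infty$. Suppose not, and fix $c>0$. By \eqref{EK} and \eqref{close}, the difference $cU^\pm[\gamma]-v$ has one and the same type at arbitrarily large and at arbitrarily small scales. At those scales it has the sign $\pm$ on the axis. Here $U^\pm[\gamma]$ need not be admissible. Using both signs, Lemma \ref{type} gives $|v(0,t)|\le c(-t)^{\gamma/2}$ for all $t<0$. As $c$ is arbitrary, Lemma \ref{axis} gives $v\equiv0$, a contradiction.

Hence, along some sequence $R_i\to0$ or $R_i\to\infty$, the functions $R_i^{-\gamma}v^{R_i}$ converge to an entire solution $V\not\equiv0$ with $\|V\|_R\le R^\gamma$. Put
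$$g(\tau):=e^{\gamma\tau/2}v(0,-e^{-\tau}).$$
This function is bounded, and it is Lipschitz by \eqref{EK}. Fix $h>0$ and let $\rho=e^{-h/2}$. By Lemma \ref{axis} for $v-\rho^{-\gamma}v^\rho$, the function $g(\tau)-g(\tau+h)$ has a constant sign near $+\infty$ and near $-\infty$. Its integrals over intervals are bounded by $2h$, so it is integrable. Being Lipschitz, it tends to $0$ at $\pm\infty$.

Thus $V-\rho^{-\gamma}V^\rho$ vanishes on the axis, and so everywhere by Lemma \ref{axis}. As $h$ is arbitrary, $V$ is $\gamma$-homogeneous, and Lemma \ref{list} applies.
\end{proof}

\subsection{Finding one self-similar limit}
Let $u$ be as in Theorem \ref{mainF}, with $\gamma<\infty$, and set $H(\rho):=\rho^{-\gamma}\|u\|_\rho$. By the definition of $\gamma$,
\begin{equation}\label{slow}
\limsup_{\rho\to0}\frac{\log H(\rho)}{|\log\rho|}=0 .
\end{equation}

\begin{lemma}\label{select}
Let $r_j\to0$ satisfy $\liminf_j\log H(r_j)/|\log r_j|\ge0$. After passing to a subsequence, there are $\rho_j\to0$ with $H(\rho_j)\ge H(r_j)$ such that $u^{\rho_j}/\|u\|_{\rho_j}$ converges to an entire solution $v$ with $\|v\|_1=1$ and $\|v\|_R\le R^\gamma$ for all $R>0$.
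\end{lemma}

\begin{proof}
Fix $\eps>0$. By \eqref{slow}, the function $H(\rho)e^{-\eps|\log(\rho/r_j)|}$ attains its maximum over $(0,1/2]$ at some $\rho_j$. Then $H(\rho_j)\ge H(r_j)$ and, by the triangle inequality,
$$H(R\rho_j)\le H(\rho_j)\max\{R,1/R\}^\eps\qquad\text{for }R\rho_j\le1/2 .$$
If $\rho_j$ stayed away from $0$ along a subsequence, the maximum would be $O(r_j^\eps)$, which is smaller than $H(r_j)$ for large $j$. So $\rho_j\to0$. We conclude by letting $\eps\to0$ diagonally and using \eqref{EK}.
\end{proof}

By \eqref{slow}, a sequence $r_j$ as in the lemma exists. Apply Lemma \ref{ends} to the resulting $v$ and take a diagonal sequence. We obtain $U=U_n^\pm$ of degree $\gamma$, scales $\rho_j\searrow0$, and numbers $A_j>0$ such that
\begin{equation}\label{sub}
\frac{u^{\rho_j}}{A_j\rho_j^\gamma}\to U\quad\text{locally uniformly.}
\end{equation}

\subsection{Convergence}
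Let $\eps\in(0,1)$. By \eqref{sub}, \eqref{EK}, and \eqref{close}, there is $j_\eps$ with the following property. If $j\ge j_\eps$, $c>0$, and $|c-A_j|\ge\eps A_j$, then $u-cU$ has type $n$ at scale $\rho_j$, and at $(0,-\rho_j^2)$ it has the sign of $(A_j-c)U$.

Suppose that $(1+\eps)A_i\le c\le(1-\eps)A_j$ for some $i,j\ge j_\eps$ and some $c$. Then $u-cU$ has type $n$ at both scales, with opposite signs on the axis. This contradicts Lemma \ref{type}. Hence $\log A_j$ is a Cauchy sequence, and $A_j\to A\in(0,\infty)$.

For every positive $c\ne A$, the difference $u-cU$ now has type $n$ at all the scales $\rho_j$ with $j$ large. By Lemma \ref{type}, $(A-c)U\,(u-cU)\ge0$ on the axis for all $t$ near $0$. Therefore
\begin{equation}\label{axisconv}
\lim_{t\to0^-}\frac{u(0,t)}{U(0,t)}=A .
\end{equation}

If $H(r_j)\to\infty$ along some $r_j\to0$, then \eqref{axisconv} shows that the limit $v$ of Lemma \ref{select} vanishes on the axis. This contradicts Lemma \ref{axis}, since $\|v\|_1=1$. So $H$ is bounded, and the family $\rho^{-\gamma}u^\rho$ is relatively compact. Each of its limits as $\rho\to0$ is an entire solution of polynomial growth, and it agrees with $AU$ on the axis by \eqref{axisconv}. By Lemma \ref{axis} it equals $AU$. This proves Theorem \ref{mainF}.i.

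\subsection{Vanishing to infinite order}
Assume now that $u$ vanishes to infinite order. Replacing $u$ by a positive multiple of $u^{1/2}$, we may suppose that $|u|+|\nabla u|\le1$ on $\overline{Q_1}$.

Let $U=U_n^\pm$, with profile $G$. In this subsection $\gamma$ denotes its degree, and $S=K\sqrt\gamma$. Let $C_1$ be the constant in Lemma \ref{profile}.i and iii, and put
$$V:=10\,e^{C_1\gamma}S^\gamma U,\qquad t_1:=-S^{-2}.$$
Then $V(r,t_1)=10\,e^{C_1\gamma}G(Sr)$. By Lemma \ref{profile}, we have $|V|+|V_r|\ge10$ on $[0,1]\times\{t_1\}$, and $|V|\ge10$ both at $(0,t_1)$ and on $\{1\}\times[t_1,0)$.

On each component of $\{r\in[0,1]:|V(r,t_1)|\le2\}$, the functions $V$ and $V-u$ are strictly monotone and have exactly one zero. Elsewhere on $[0,1]\times\{t_1\}$, and on $\{1\}\times[t_1,0)$, the function $V-u$ has the sign of $V$. Hence, with $R=S$, the difference $V-u$ has type $n$ at scale $1/S$.

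Since $\|u\|_\rho=o(\rho^\gamma)$, by \eqref{close} it also has type $n$ at every small scale $\rho$. At $(S\rho,-\rho^2)$ its sign is that of $G(S)$, namely $\varsigma=\pm(-1)^n$. Lemma \ref{sturm} on $[0,1]\times[t_1,-\rho^2]$ leaves no room for a further sign change, so that $\varsigma(V-u)\ge0$ on $[S\rho,1]\times\{-\rho^2\}$. Letting $\rho\to0$ and using Lemma \ref{profile} again, we get
$$\varsigma\,u(x,0)\le|V(x,0)|\le\big(e^{C}|x|\big)^{\gamma}\qquad\text{for }|x|\le1 .$$
Both values of $\varsigma$ occur with arbitrarily large $\gamma$. Thus $u(x,0)=0$ for $|x|<e^{-C}$, and Theorem \ref{mainF} is proved.

\section{A Gaussian perturbation argument}\label{gauss}

We turn to Theorem \ref{main2}. The idea of reducing a weak two-phase nonlinearity to a problem on quadratic polynomials appears in the work of {\sc Andersson, Shahgholian, \& Weiss} on the unstable obstacle problem \cite{ASW}. In our case the reduced problem is degenerate at the harmonic polynomials and at the cylinders. We handle both degeneracies by means of an exact solution of the adjoint equation.

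\subsection{The linearized equations}
Let $\eps:=\lambda-1$, let $d\mu:=(4\pi)^{-N/2}e^{-|y|^2/4}dy$, and write $\langle g\rangle:=\int g\,d\mu$. The operator $L:=\Delta-\frac12y\cdot\nabla$ acts as $-k/2$ on Hermite polynomials of degree $k$. We denote by $\Pi_k$ the projection on them, and by $H^m$, $m\in\mathbb Z$, the space with norm $\|(1-L)^{m/2}g\|_{L^2(\mu)}$. Both $\partial_i$ and multiplication by $y_i$ map $H^m$ boundedly into $H^{m-1}$. We set
$$D_\sigma:=\tfrac12(y\cdot\nabla-\sigma),\qquad D_\sigma^*=-\tfrac12y\cdot\nabla+\tfrac{|y|^2}4-\tfrac{N+\sigma}2,\qquad\partial_e^*=-\partial_e+\tfrac12y\cdot e,$$
where stars denote adjoints with respect to $\mu$. Note that
\begin{equation}\label{bil}
\big\langle|y||v||\nabla g|+|y||g||\nabla v|+(1+|y|^2)|vg|\big\rangle\le C\|v\|_{H^1}\|g\|_{H^1}.
\end{equation}

Let $w$ be $\alpha$-homogeneous, and put $f:=w(\cdot,-1)$, $z:=D_\alpha f=w_t(\cdot,-1)$, $\theta:=1_{\{f<0\}}$, and $b:=1+\eps\theta$. Then $\Delta f=bz$, that is,
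\begin{equation}\label{eqf}
(L+\alpha/2)f=\eps\theta z=\eps D_\alpha(\theta f).
\end{equation}
We have $|f|\le C(1+|y|)^\alpha$. By elliptic estimates on balls of radius $(1+|y|)^{-1}$, the function $f$ is $C^1$ and $\nabla f$ also grows polynomially. Consider the linear equation
\begin{equation}\label{lin}
(L+\sigma/2)v=\eps D_\sigma(\theta v).
\end{equation}
Since $\partial_eD_\sigma=D_{\sigma-1}\partial_e$ and $\Delta D_\sigma=D_{\sigma-2}\Delta$, it is solved by $f$, by $f_e=\partial_ef$, and by $z$, with $\sigma=\alpha$, $\alpha-1$, and $\alpha-2$, respectively.

\begin{lemma}\label{cluster}
Let $\eps$ be small, $|\sigma|\le3$, and let $0\le\theta\le1$ be measurable. Suppose that $0\ne v\in H^0$ solves \eqref{lin}, or the same equation with $D_\sigma^*$ in place of $D_\sigma$. Then there is an integer $k\ge0$ such that
$$|\sigma-k|\le C\eps,\qquad\|v-\Pi_kv\|_{H^1}\le C\eps\|v\|_{H^0}.$$
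\end{lemma}

\begin{proof}
Let $Bv$ stand for $D_\sigma(\theta v)$ or $D_\sigma^*(\theta v)$. The operator $B$ is bounded from $H^0$ to $H^{-2}$ and, by \eqref{bil}, from $H^1$ to $H^{-1}$. Hence $\eps(1-L)^{-1}B$ is a contraction on both $H^0$ and $H^1$. From
$$v+\eps(1-L)^{-1}Bv=(1+\sigma/2)(1-L)^{-1}v$$
we get $\|v\|_{H^1}\le C\|v\|_{H^0}$. So $\|(L+\sigma/2)v\|_{H^{-1}}\le C\eps\|v\|_{H^0}$. It remains to expand $v$ in Hermite polynomials and to take for $k$ the nonnegative integer nearest to $\sigma$.
\end{proof}

Suppose that Theorem \ref{main2} fails along a sequence $\eps\to0$. We drop the index of the sequence and pass to subsequences freely. By induction on $N$, we may assume that $f_e\not\equiv0$ for all $e\ne0$. We may also assume that $z\not\equiv0$, since otherwise $w$ is a harmonic polynomial of degree $1$ or $2$.

Lemma \ref{cluster} for $z$, together with $\alpha\le\bar\alpha<3$, gives $\alpha=2+O(\eps)$. Normalize $\langle f^2\rangle=1$. Then $T:=\langle z\rangle\ne0$, and in $H^1$ we have
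$$f\to P=y\cdot Ay-2\tr A,\qquad\langle P^2\rangle=1,\qquad\zeta:=z/T\to1,$$
for a symmetric matrix $A$. Moreover $T\to T_0:=D_2P=2\tr A$, which at this stage could be zero. By local elliptic estimates, $f\to P$ in $C^1_{\rm loc}$ and $\zeta\to1$ locally uniformly. Also $\theta\to1_{\{P<0\}}$ almost everywhere.

\subsection{The adjoint solution}
From now on $\sigma:=\alpha-2$. The operator $v\mapsto(L+\sigma/2)v-\eps D_\sigma(\theta v)$ from $H^0$ to $H^{-2}$ is a compact perturbation of an isomorphism, and $z$ is in its kernel. Hence there is $0\ne\varphi\in H^2$ such that
\begin{equation}\label{adj}
(L+\sigma/2)\varphi=\eps\theta\chi,\qquad\chi:=D_\sigma^*\varphi .
\end{equation}
The right-hand side has $H^0$ norm at most $C\eps\|\varphi\|_{H^2}$. We can therefore normalize $\langle\varphi\rangle=1$, and then $\varphi\to1$ in $H^2$ and locally uniformly. Since $D_\alpha^*(L+\sigma/2)=(L+\alpha/2)D_\sigma^*$, we have $(L+\alpha/2)\chi=\eps D_\alpha^*(\theta\chi)$. By Lemma \ref{cluster},
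\begin{equation}\label{chi}
\chi\to Y:=D_0^*1=\tfrac14(|y|^2-2N)\quad\text{in }H^1 .
\end{equation}

Test the equation for $\zeta$ with $\zeta^-$. By \eqref{bil}, we obtain $\langle|\nabla\zeta^-|^2\rangle\le C\eps\|\zeta^-\|_{H^1}^2$. As $\mu(\{\zeta<0\})\to0$, the Gaussian Poincar\'e inequality gives $\zeta^-=0$, and then $\zeta>0$ by Harnack's inequality. The same test in \eqref{adj} gives $\varphi\ge0$.

On $\{f=0\}$ we now have $y\cdot\nabla f=2z\ne0$, so this set is a $C^1$ hypersurface. Define the measure
$$\nu_f:=(4\pi)^{-N/2}e^{-|y|^2/4}|\nabla f|^{-1}\,\mathcal H^{N-1}\quad\text{on }\{f=0,\ \nabla f\ne0\},$$
and define $\nu_P$ in the same way. For compactly supported $g\in W^{1,1}$, the divergence theorem gives
\begin{equation}\label{div}
\langle\theta\,\partial_e^*g\rangle=-\int gf_e\,d\nu_f,\qquad\langle\theta\,D_0^*g\rangle=-\int gz\,d\nu_f .
\end{equation}
We extend these formulas to other $g$ by means of cutoffs $\eta(y/R)$, for which $y\cdot\nabla[\eta(y/R)]$ is bounded uniformly in $R$.

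\subsection{The limit is a cylinder}

\begin{lemma}\label{cyl}
We have $T_0\ne0$ and $|\nabla P|=1$ on $\{P=0\}$. After a rotation, $P=a(y_1^2+\dots+y_d^2-2d)$ with $a\ne0$ and $1\le d\le N$. Moreover,
\begin{equation}\label{rate}
\frac{2-\alpha}{2\eps}\to T_0\,\nu_P(\R^N).
\end{equation}
\end{lemma}

\begin{proof}
We compute $2-\alpha$ in two ways. Testing \eqref{eqf} with $P$ gives $\frac{\alpha-2}2\langle fP\rangle=\eps T\langle\theta\zeta P\rangle$, so that
\begin{equation}\label{first}
\frac{2-\alpha}{2\eps T}\to\langle P^-\rangle .
\end{equation}
Integrating \eqref{adj} and using \eqref{div}, with monotone convergence on the boundary, gives
$$\frac{2-\alpha}{2\eps T}\,\langle b\varphi\rangle=\int\zeta\varphi\,d\nu_f .$$
The integrand is nonnegative and tends to $1$ locally uniformly, and $f\to P$ in $C^1_{\rm loc}$. Taking the lower limit, we find
\begin{equation}\label{fatou}
\nu_P(\R^N)\le\langle P^-\rangle .
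\end{equation}

Since $(L+1)P=0$, integration by parts yields, for every polynomial $g$,
$$\langle P^-(L+1)g\rangle=\int g\,|\nabla P|^2d\nu_P .$$
The singular part of $\{P=0\}$ is empty or has codimension at least two, and does not contribute. The choice $g=1$ gives $\int|\nabla P|^2d\nu_P=\langle P^-\rangle>0$. Next, $\langle|\nabla P|^2\rangle=\langle P^2\rangle=1$, so $g=|\nabla P|^2-1$ is a Hermite polynomial of degree two. This choice gives $\int|\nabla P|^2(|\nabla P|^2-1)\,d\nu_P=0$. Therefore, by \eqref{fatou},
$$\int\big(|\nabla P|^2-1\big)^2d\nu_P=\nu_P(\R^N)-\langle P^-\rangle\le0 .$$
So $|\nabla P|=1$ on the nonempty set $\{P=0,\ \nabla P\ne0\}$, and equality holds in \eqref{fatou}. With \eqref{first}, this proves \eqref{rate}.

If $\tr A=0$, that set is a cone and $|\nabla P|$ is $1$-homogeneous, which is impossible. Hence $T_0\neq0$. By homogeneity, $4|Ay|^2=y\cdot Ay/T_0$ on the open cone where the right-hand side is positive. Thus $4A^2=A/T_0$, and $A$ is a multiple of an orthogonal projection.
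\end{proof}

\subsection{Excluding flat directions}
We claim that $d=N$. Suppose that $d<N$. By Lemma \ref{cluster} and our assumption that $f_e\not\equiv0$, the linear map $e\mapsto\Pi_1f_e$ is injective. It is therefore onto the linear functions. Choose $e$, depending on $\eps$ and not necessarily of unit length, so that $v:=f_e$ has $\Pi_1v=y_N$. Then $v\to y_N$ in $H^1$ and locally uniformly.

\begin{lemma}\label{quot}
The functions $E:=v^2/\zeta$ converge to $y_N^2$ weakly in $H^1$.
\end{lemma}

\begin{proof}
It suffices to bound $E$ in $H^1$. Let $\Theta(h)=h^2$ for $|h|\le M$ and $\Theta(h)=2M|h|-M^2$ otherwise. Put $h=v/\zeta$ and $E_M=\zeta\,\Theta(h)$. This is a Lipschitz function of $(v,\zeta)$, so $E_M\in H^1$.

With $J(g):=\nabla g-\frac12byg$, the equations for $v$ and $\zeta$ read
$$\dive J(v)=-\tfrac{N+\alpha-1}2\,bv,\qquad\dive J(\zeta)=-\tfrac{N+\alpha-2}2\,b\zeta .$$
We have $J(E_M)=\Theta'J(v)+(\Theta-h\Theta')J(\zeta)$ and $J(v)-hJ(\zeta)=\zeta\nabla h$. Since $0\le h\Theta'\le2\Theta$, it follows that
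$$\dive J(E_M)\ge\zeta\,\Theta''|\nabla h|^2-CE_M\ge-CE_M .$$
Hence $LE_M\ge\eps D_0(\theta E_M)-CE_M$. Testing with $E_M$ and using \eqref{bil}, we obtain
$$\|E_M\|_{H^1}\le C\|E_M\|_{H^0}\le C\|E\,1_{B_R}\|_{H^0}+CR^{-1}\|E_M\|_{H^1},$$
with $C$ independent of $M$, $R$, and $\eps$. Fix $R$ large, recall that $E\to y_N^2$ uniformly on $B_R$, and let $M\to\infty$.
\end{proof}

Test the equation for $v$ with $\partial_e^*\varphi\in H^1$. As $\partial_eL=(L-\frac12)\partial_e$, the left-hand side becomes
$$\langle v_e\,(L+\sigma/2)\varphi\rangle=\eps\langle\theta v_e\chi\rangle .$$
As $D^*_{\alpha-1}\partial_e^*=\partial_e^*D^*_\sigma$, the right-hand side becomes $\eps\langle\theta v\,\partial_e^*\chi\rangle$. Therefore $\langle\theta\,\partial_e^*(v\chi)\rangle=0$.

For a cutoff $\eta$, formulas \eqref{div} give
$$\langle\theta\,\partial_e^*(\eta v\chi)\rangle=-\int\eta\chi v^2\,d\nu_f=T^{-1}\langle\theta\,D_0^*(\eta\chi E)\rangle .$$
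Removing the cutoff with the help of \eqref{bil}, we reach the exact identity
$$\langle\theta\,D_0^*(\chi E)\rangle=0 .$$
By \eqref{chi}, the functions $\theta\nabla\chi$ and $\theta y\chi$ converge strongly in $L^2(\mu)$. By Lemma \ref{quot}, $\nabla E$ and $yE$ converge weakly. We can thus pass to the limit and obtain
$$0=\int_{\{P<0\}}D_0^*(Yy_N^2)\,d\mu=-T_0\int Yy_N^2\,d\nu_P .$$

On $\{P=0\}$ we have $Y=\frac14\sum_{i>d}(y_i^2-2)$. Under $\nu_P$, the variables $y_i$ with $i>d$ are independent centered Gaussians of variance $2$. So $\int Yy_N^2\,d\nu_P=2\nu_P(\R^N)>0$. This contradiction proves that $d=N$.

\subsection{Radial symmetry}
Now $P=a(|y|^2-2N)$. Suppose that $f$ is not radial. Then $f-f\circ O\not\equiv0$ for some orthogonal matrix $O$, depending on $\eps$. Let $v$ be this difference, normalized in $H^0$. It solves
$$(L+\alpha/2)v=\eps D_\alpha(\tilde\theta v),$$
where $\tilde\theta\in[0,1]$ is the difference quotient of $r\mapsto\min\{r,0\}$ between $f$ and $f\circ O$. Both of these functions converge to $P$, so $\tilde\theta\to1_{\{P<0\}}$ almost everywhere.

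By Lemma \ref{cluster}, $v$ converges to a Hermite polynomial $q$ of degree two with $\langle q^2\rangle=1$. It is orthogonal to all radial functions, and hence is a harmonic quadratic form. For $N=1$ this is already impossible. For $N\ge2$, test the equation with $q$. Since $qD_2^*q=D_0^*(q^2)$, we get
$$\frac{2-\alpha}{2\eps}\to-\int_{\{P<0\}}D_0^*(q^2)\,d\mu=T_0\int q^2\,d\nu_P .$$
By \eqref{rate}, the mean of $q^2$ over the sphere $\{|y|^2=2N\}$ must equal $1$. However, $q^2$ is homogeneous of degree four and $\langle q^2\rangle=1$, so this mean is
$$\frac{(2N)^2}{\langle|y|^4\rangle}=\frac N{N+2}.$$
This contradiction shows that $f$ is radial for small $\eps$.

Finally, $z$ does not vanish, so $|y|^{-\alpha}f$ is strictly monotone along rays. As $f$ is close to $P$, it changes sign exactly once. By \eqref{WU}, $w$ is a positive multiple of $W_1^+$ or of $W_1^-$. This contradicts the choice of the sequence, and Theorem \ref{main2} is proved.

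\subsection{The results by Angenent \& Aronson and Kriventsov \& Weiss}\label{related}
{\sc Angenent \& Aronson} \cite{AA1} proved that the radial filling of a hole in the porous medium equation is asymptotically self-similar. Counting intersections with a family of self-similar solutions, as we do in Section \ref{proof}, is in the spirit of that work and of \cite{Matano}. Our setting differs in that the solution may change sign infinitely often, and all the profiles of \cite{CS} compete as limits. The same authors later found non-radial self-similar solutions of their problem \cite{AA2}. A symmetry statement such as Theorem \ref{main2} is thus not a general feature of self-similarity with anomalous exponents.

{\sc Kriventsov \& Weiss} \cite{KW} determined the rate at which a ball of ice disappears in the Stefan problem, and this rate carries corrections to the parabolic scaling. The analogous question for \eqref{eq2} is answered by Theorem \ref{main}. Suppose that, for $t<0$, a radial solution is negative for $|x|<r(t)$ and positive for $|x|>r(t)$, and that $r(t)\to0$ as $t\to0$. The strong maximum principle excludes alternative ii), and the sign pattern forces the limit to be a multiple of $W_1^-$. Hence $r(t)/\sqrt{-t}$ converges to the zero of the profile of $W_1^-$.

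\end{document}
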